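# Exact rules for partnership formation in May-Leonard games on arbitrary food webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alliances in many-species May-Leonard games are usually predicted by a heuristic based on the square of the adjacency matrix. We solve this prediction problem for the spatial rate equations on an arbitrary food web. Given a group of species, assign to every species the set of its predators within the group. The group can coexist in some habitat, and repels all outsiders whenever it coexists, if and only if its members are exactly the species whose predator sets are minimal under inclusion. The dynamics inside the group may be arbitrarily complicated. Stable states constructed on the square lattice show that nothing more about the success of an invasion can be deduced from the food web alone. For webs without neutral pairs we also find all possible sets of survivors, and realize each as a stable state with uniform rates. The rule explains the known teams of the $(N,r)$ games and exposes webs for which the matrix heuristic selects species that always die out.

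## I. Introduction

Competing species often persist because each suppresses the enemies of another. Deciding from a food web which species can support each other in this way is a basic question about biodiversity. The three-species May-Leonard model [1] and its spatial version [2] are the simplest setting for it. With more species, defensive alliances appear and compete as units [3,4].

Roman, Dasgupta, and Pleimling [5] studied the $(N,r)$ games, in which each of $N$ species on a circle preys on the next $r$. They read off preferred partners from the column maxima of $A^2$, where $A$ is the adjacency matrix, and obtained $\mathrm{GCD}(N,r+1)$ teams. They later extended the method to general webs, describing it as ad hoc and leaving its range of validity open [6]. Analytical studies have treated homogeneous fixed points and amplitude equations of the $(N,r)$ games [7,8], three species in heterogeneous environments [9], and hierarchical or cyclic communities [10]. We know of no necessary and sufficient criterion for a general web in space.

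We give such a criterion here. The comparison behind it is a spatial form of weak dominance in game theory [11]. It is closely related to graphical domination in threshold-linear networks [12], and to Shapley's saddles and the covering relation for tournaments [13]. Our main contribution is the converse: this comparison is the only obstruction to coexistence or invasion. One of our two constructions builds on Levin's idea of coexistence in weakly coupled patches [14].

Section II defines the model. Section III presents examples and then the general results, which are proved in Sections IV and V. Section VI applies them to cyclic games and tournaments, and Section VII discusses their scope.

## II. May-Leonard games on an arbitrary food web

We consider $N\ge2$ species and write $k\to i$, or $A_{ki}=1$, if $k$ preys on $i$. Mutual predation is allowed, but self-predation is not. Two species are *neutral* if neither preys on the other.

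A *habitat* consists of finitely many sites, transport rates $q_{xy}\ge0$ forming a strongly connected network, birth rates $\gamma(x)>0$, and predation rates $\delta_k(x)>0$. The densities $u_i(x,t)$ obey

$$\dot u_i=Qu_i+f_iu_i,\qquad f_i=\gamma(1-\rho)-\sum_{k\to i}\delta_ku_k, \tag{1}$$

where $\rho=\sum_iu_i$ and $(Qw)(x)=\sum_yq_{xy}[w(y)-w(x)]$. We work in the invariant region $u_i\ge0$, $\rho\le1$.

On a periodic square lattice with unit hopping rates, $Q$ is the lattice Laplacian $\Delta$. For uniform rates, Eq. (1) is then the lattice form of the May-Leonard reaction-diffusion equations in [7]. Asymmetric $q_{xy}$ describe directed flow. Predation rates may depend on the predator, as in [6], and reaction rates may depend on the site, as in [15].

Let $S$ be a nonempty set of species. We call its elements *members* and all other species *outsiders*. The *predator set* of any species $j$ is

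$$P_S(j)=\{k\in S:\ k\to j\}.$$

We drop the subscript when $S$ contains all species.

A *coexistence state* of $S$ is a solution for $t\ge0$ in which the outsiders are absent and the member densities stay above a positive constant. It may be stationary, contain spirals, or be chaotic. The *invasion exponent* of $j$ in such a state is

$$\lambda_j=\limsup_{t\to\infty}\frac1t\ln\max_xw(x,t),\qquad \dot w=Qw+f_jw .$$

It does not depend on the positive initial condition for $w$. Members have exponent zero. An outsider is *repelled* if $\lambda_j<0$ and *invades* if $\lambda_j>0$.

We call a stationary coexistence state *stable* if the Jacobian of the member equations has only eigenvalues with negative real part. The one exception allowed concerns members with identical predator sets. These obey the same linear equation, and changing their proportions gives trivial zero modes.

A prediction made from $A$ alone cannot depend on the habitat. We therefore call $S$ an **alliance** if it has a coexistence state in some habitat, and all its coexistence states, in all habitats, repel all outsiders.

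Finally, consider a solution in which all $N$ densities are positive, and put

$$Y_i(t)=\int_1^t\max_xu_i(x,t')\,dt'.$$

Species $i$ *dies out* if $Y_i(\infty)<\infty$, which implies $u_i\to0$ because $\dot u_i$ is bounded. Otherwise it *survives*.

## III. Alliances and their competitors

### A. Six species

In the $(6,3)$ game take $S=\{1,3,5\}$. The members have predator sets $\{5\}$, $\{1\}$, $\{3\}$. The outsiders $2,4,6$ have $\{1,5\}$, $\{1,3\}$, $\{3,5\}$. Each outsider suffers all the losses of some member and an additional one. It is therefore repelled whatever pattern the members form, in agreement with the teams seen in [5].

Now consider the web

$$1\to6,\qquad 2\to4,\qquad 3\to5,\qquad 4\to1,\qquad 5\to1,\qquad 6\to2,3,4,5. \tag{2}$$

The method of [6] assigns to $j$ those maximizers $k$ of $(A^2)_{kj}$ that do not prey on $j$. Here species 1 chooses 6, species 6 chooses 4 and 5, and all others choose 1. The predicted teams are the rock-paper-scissors cycles $\{1,6,4\}$ and $\{1,6,5\}$, and nobody chooses 2 or 3. We show in Section IV that species 4, 5, and 6 die out in every habitat and for every positive initial condition. The survivors are the alliance $\{1,2,3\}$.

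### B. Eight species

Let $S$ be the seven species of the $(7,2)$ game. Their predator sets are the pairs of consecutive species. Add an eighth species that is preyed upon by 1, 3, and 5.

For uniform rates, the newcomer is repelled at the homogeneous fixed point, since it has three predators and the members have two. However, $\{1,3,5\}$ contains no consecutive pair. We will see that there is then a stable coexistence state that the newcomer invades. Thus neither counting predators nor analyzing the homogeneous fixed point identifies alliances.

### C. General case

**Theorem 1 (inclusion rule).** *Consider any food web and any nonempty set $S$ of species.*

*(i) $S$ has a coexistence state in some habitat if and only if there are no members $i,k$ with $P_S(k)\subsetneq P_S(i)$. It then has a stable coexistence state on a periodic square lattice.*

*(ii) For such a set, each outsider $j$ belongs to exactly one of four classes.*

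- *If $P_S(j)\supsetneq P_S(i)$ for some member $i$, then $\lambda_j<0$ in every coexistence state.*
- *If $P_S(j)=P_S(i)$ for some member $i$, then $\lambda_j=0$ in every coexistence state.*
- *If $P_S(j)\subsetneq P_S(i)$ for some member $i$, then $\lambda_j>0$ in every coexistence state.*
- *Otherwise we call $j$ undecided. One square-lattice habitat has a stable coexistence state that repels all undecided outsiders. Another has a stable coexistence state that $j$ invades.*

*(iii) $S$ is an alliance if and only if its members are exactly the species whose predator sets are minimal under inclusion among $P_S(1),\dots,P_S(N)$.*

Part (iii) follows from the other two. By (i) and (ii), $S$ is an alliance precisely when no member's set properly contains a member's set, while every outsider's set does. This is the stated minimality condition.

The lattice habitats in Theorem 1 have site-dependent reaction rates. If all pairs of species interact, we can use uniform rates instead, at the price of directed transport. We can then also classify the outcomes of the full nonlinear dynamics.

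**Theorem 2.** *Suppose the web has no neutral pairs, and fix any numbers $\gamma,\delta>0$. For a nonempty set $S$ the following are equivalent.*

*(a) $S$ is the set of survivors of some positive solution in some habitat.*

*(b) $P_S(j)\not\subseteq P_S(i)$ for every member $i$ and every species $j\ne i$.*

*(c) Some habitat with $\gamma(x)=\gamma$ and $\delta_k(x)=\delta$ for all $k,x$ has a stationary state that contains exactly the species of $S$ and is linearly asymptotically stable in the full $N$-species system.*

## IV. Comparing growth rates

### A. Invasion exponents

Let $w$ and $w'$ be positive solutions of $\dot w=Qw+fw$ and $\dot w'=Qw'+f'w'$. Their ratio $\psi=w/w'$ satisfies

$$\dot\psi(x)=\sum_yq_{xy}\frac{w'(y)}{w'(x)}\,[\psi(y)-\psi(x)]+(f-f')\psi(x).$$

The sum is nonpositive at a maximum of $\psi$. Hence

$$\max_x\psi(t)\le\max_x\psi(t_0)\,\exp\int_{t_0}^t\max_x(f-f')\,dt'. \tag{3}$$

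In a coexistence state there is an $\eta>0$ with $\delta_lu_l\ge\eta$ for all members $l$. Applying (3) with $f=f_j$ and $f'=f_k$ gives

$$P_S(k)\subseteq P_S(j)\quad\Longrightarrow\quad\lambda_j\le\lambda_k-\eta\,|P_S(j)\setminus P_S(k)|. \tag{4}$$

Since members have exponent zero, this proves the necessity in Theorem 1(i) and the first three cases of (ii). These cases are mutually exclusive, because no member's set properly contains another's.

### B. Extinctions

For general solutions we cannot assume lower bounds on the densities. Fix a habitat and a positive solution. Choose constants with $|f_i|\le K$ and $0<\delta_-\le\delta_k(x)\le\delta_+$. For $t\ge1$,

$$e^{-K}e^Qu_i(t-1)\le u_i(t)\le e^Ke^Qu_i(t-1).$$

All entries of $e^Q$ lie in $[p,1]$ for some $p>0$. Therefore $\max_xu_i\le H\min_xu_i$ with $H=e^{2K}/p$.

Suppose that $k\to j$. Then

$$f_j-f_k\le-\delta_ku_k+\sum_{l\in P(k)\setminus P(j)}\delta_lu_l .$$

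Put $m=\min_xu_k$ and $\psi_1=\max_x(u_j/u_k)|_{t=1}$, and let $Z=\sum_{l\in P(k)\setminus P(j)}Y_l$. Equation (3) yields

$$\max_xu_j(t)\le H\psi_1\,e^{\delta_+Z(t)}\;m(t)\exp\Big(-\delta_-\int_1^tm\,dt'\Big).$$

The function $Z$ is nondecreasing, and the product of the last two factors has integral at most $1/\delta_-$. Thus

$$Y_j(t)\le\frac{H\psi_1}{\delta_-}\,e^{\delta_+Z(t)}. \tag{5}$$

So $j$ dies out unless some species in $P(k)\setminus P(j)$ survives. If $S$ is the set of survivors, this reads

$$j\in S,\quad k\to j\quad\Longrightarrow\quad P_S(k)\not\subseteq P_S(j). \tag{6}$$

Conversely, a species whose predators all die out stays bounded away from zero, since $f_i\ge-\delta_+\sum_{k\to i}\max_xu_k$. In particular, some species always survives.

For the web (2), apply (5) to $(k,j)=(2,4)$, $(3,5)$, and $(1,6)$ in turn. Species 4, 5, and 6 die out, so 1, 2, and 3 survive.

We also obtain (a)$\Rightarrow$(b) in Theorem 2. Suppose $P_S(j)\subseteq P_S(i)$ with $i\in S$ and $j\neq i$. Then $i$ does not prey on $j$, because $i\notin P_S(i)$. In the absence of neutral pairs we must have $j\to i$, which contradicts (6).

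## V. Habitats with stable coexistence

### A. The square lattice

We now prove the existence statements of Theorem 1. Let $\mathcal P$ be the family of distinct predator sets of members, and assume that none contains another.

If $\emptyset\in\mathcal P$, all members are mutually neutral and no outsider is undecided. The state $u_i=1/|S|$ is then stable on any lattice. We assume from now on that $\emptyset\notin\mathcal P$.

We treat two variants together. In the first, $\mathcal B=\mathcal P$. In the second, $\mathcal B=\mathcal P\cup\{P_S(j)\}$ for a given undecided outsider $j$. In both, no set of $\mathcal B$ contains another. The idea is to give each $B\in\mathcal B$ a breeding site near which only predators outside $B$ are effective.

**Geometry.** For each $B\in\mathcal B$ define a cluster of special sites in $\mathbb Z^2$. It has a *breeding site* at the origin and one *trap* of type $k$ for each $k\in S$. This trap lies at $(2k,0)$ if $k\notin B$, and at $(R+2k,0)$ if $k\in B$, where $R\ge2N$. Removing traps does not disconnect the lattice.

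For nonempty $C\subseteq S$, start a random walk at the origin and absorb it at the traps with type in $C$. Let $\tau_C(B)<\infty$ be the mean time it spends at the origin.

If $C\not\subseteq B$, one of the near traps is absorbing, so $\tau_C(B)$ is bounded independently of $R$. On the other hand, $\tau_B(B)\to\infty$ as $R\to\infty$, because the planar walk is recurrent. We fix $R$ so large that

$$\gamma_B:=\frac{2}{\tau_B(B)}\qquad\text{satisfies}\qquad\gamma_B\tau_C(B)<\frac12\quad\text{whenever }C\not\subseteq B. \tag{7}$$

Place the clusters on a periodic $L\times L$ lattice, at mutual distances of order $L$. Call the breeding sites $x_B$. Let $\Delta_C$ be the Laplacian with absorption at the traps with type in $C$, and let $G_C=(-\Delta_C)^{-1}$. As $L\to\infty$,

$$G_C(x_B,x_B)\to\tau_C(B),\qquad G_C(x_B,x_{B'})\to0\quad(B\ne B'). \tag{8}$$

To see this, surround $x_B$ by a ball whose radius diverges with $L$, but which neither wraps around the lattice nor meets another cluster. Let $p_L$ be the probability of leaving the ball before absorption. Let $\tau_L$ be the mean time spent at $x_B$ before either event. Recurrence gives $p_L\to0$ and $\tau_L\to\tau_C(B)$. Since $G_C(y,x)\le G_C(x,x)$,

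$$\tau_L\le G_C(x_B,x_B)\le\tau_L+p_LG_C(x_B,x_B),\qquad G_C(x_B,x_{B'})\le p_LG_C(x_{B'},x_{B'}).$$

These inequalities imply (8).

**Perfect traps.** We first study a limiting system. Births occur only at the breeding sites, with $\gamma(x_B)=\gamma_B$. Predation occurs only at the traps, and a trap of type $k$ removes the prey of $k$ instantly. For $C\in\mathcal P$, let $U_C$ be the total density of the members with predator set $C$. Then

$$\dot U_C=\Delta_CU_C+hU_C,\qquad h=\gamma\Big(1-\sum_{C'\in\mathcal P}U_{C'}\Big). \tag{9}$$

A stationary state is determined by the numbers $a_{CB}=U_C(x_B)$, which must satisfy

$$a_{CB}=\sum_{B'\in\mathcal B}G_C(x_B,x_{B'})\,b_{CB'},\qquad b_{CB}=\gamma_B\Big(1-\sum_{C'}a_{C'B}\Big)a_{CB}. \tag{10}$$

We abbreviate this as $a=Gb(a)$. The number of unknowns does not depend on $L$. Write $J=\partial b/\partial a$, and let $|J|$ be its entrywise absolute value.

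With $G$ replaced by its limit (8), a solution is $a_{CC}=1/2$ and $a_{CB}=0$ for $C\ne B$. At this solution the matrix $G|J|$ has two kinds of rows.

- A row $(C,B)$ with $C\ne B$ has only a diagonal entry. It is less than $1/2$, by (7).
- A row $(B,B)$ has diagonal entry $2(1-2a_{BB})=0$. Its other nonzero entries lie in columns $(C,B)$ with $C\neq B$.

Hence $G|J|$ is triangular, with spectral radius below $1/2$, and $1-GJ$ is invertible. By the implicit function theorem, (10) has a nearby solution for all large $L$. The spectral radius of $G|J|$ at that solution is still below 1.

This solution is positive. For fixed $C$ and $h$, the entries $a_{CB}$ with $B\ne C$ solve a linear system $a'=c+Da'$. Here $c>0$ comes from $a_{CC}$, and $D\ge0$ has norm below 1 by (7) and (8). So $a'>0$, and $U_C=G_C(hU_C)$ is positive off its absorbing traps. The total density is subharmonic away from the breeding sites and below 1 on them. Thus $\rho<1$ everywhere.

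The state is also stable. Let $\mathcal J$ be the Jacobian of (9), and suppose it has an eigenvalue $s$ with $\operatorname{Re}s\ge0$. The eigenvector satisfies $v_C=(s-\Delta_C)^{-1}(Jv)_C$, where $Jv$ is supported on the breeding sites. Entrywise,

$$|(s-\Delta_C)^{-1}|=\Big|\int_0^\infty e^{-st}e^{t\Delta_C}dt\Big|\le G_C .$$

Therefore $|v|\le G|J||v|$ on the breeding sites. This forces $v=0$ there, and hence everywhere, which is a contradiction.

Now let $C$ be the predator set of an undecided outsider. Its invasion exponent is the largest eigenvalue of $\Delta_C+h$. By the Rayleigh principle, this has the sign of $\mu_C-1$, where

$$\mu_C=\max_{w\neq0}\frac{\langle w,hw\rangle}{\langle w,-\Delta_Cw\rangle}$$

is the spectral radius of $G_Ch$. By (8), $\mu_C$ tends to $\max_B\tau_C(B)h(x_B)$, evaluated at the limiting solution.

In the first variant, no $B\in\mathcal B$ contains $C$. The limit is below $1/2$, and all undecided outsiders are repelled. In the second variant, the breeding site of $B=P_S(j)$ is empty in the limit. There $\tau_B(B)h(x_B)=2$, so $j$ invades. We fix $L$ large enough for all these conclusions.

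**Finite rates.** Set $\delta_k=\Lambda$ on the traps of type $k$ and $\delta_k=0$ elsewhere. Restrict Eq. (1) to the invariant subspace in which members with the same predator set have equal densities.

At a trap $x$ of type $k\in C$, write $U_C(x)=\zeta_C(x)/\Lambda$. The stationary equations are then smooth in $1/\Lambda$. At $1/\Lambda=0$ they consist of the stationary form of (9) together with

$$u_k(x)\,\zeta_C(x)=\sum_{y\sim x}U_C(y).$$

The right side is positive. So is $u_k(x)$, because $k$ is not absorbed by its own traps. The derivative of this system is block triangular and invertible. We obtain a positive stationary state for all large $\Lambda$.

Return to the variables $U_C(x)$ and list the trapped ones last. The Jacobian at this state has the form

$$\begin{pmatrix}\mathcal J+o(1)&O(1)\\O(1)&-\Lambda E+O(1)\end{pmatrix},$$

where $E$ is diagonal and positive. For $\operatorname{Re}s\ge0$, the resolvent of the lower right block is $O(1/\Lambda)$, uniformly in $s$. Eliminating that block leaves $s-\mathcal J+o(1)$. This is invertible, because $(s-\mathcal J)^{-1}$ is bounded on the closed right half plane. So stability persists.

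The same elimination preserves negative invasion exponents. A positive exponent persists because the eigenvector of $\Delta_C+h$ can be used as a trial vector.

Next add a small positive constant to all birth and predation rates, which gives a habitat in the sense of Section II. Positivity, stability, and the strict signs of the exponents persist.

It remains to consider perturbations out of the invariant subspace. The difference of two members with the same predator set obeys $\dot w=\Delta w+f_iw$. This operator has the positive null vector $u_i$, so zero is its largest eigenvalue and is simple. These perturbations add only decaying modes and the trivial zero modes. This completes the proof of Theorem 1. ∎

### B. Uniform rates

In Theorem 2, (c) implies (a), since nearby positive solutions converge exponentially to the stable state. It remains to prove that (b) implies (c). We keep a nearly pure stock of every member and circulate the stocks through $N$ stages. Stage $j$ removes traces of species $j$.

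For each member $i$ and each species $j\ne i$, use (b) to choose

$$z(i,j)\in P_S(j)\setminus P_S(i).$$

Put $z(i,i)=i$. Since there are no neutral pairs, either $z=i$, or $i$ preys on $z$ and $z$ does not prey on $i$.

Let $V_l(u)=f_lu_l$ be the reaction terms at a single site, and let $\Phi_T$ be their flow over time $T$. Stage $j$ acts on stocks $v_i\in\mathbb R^N$, $i\in S$, by

$$v_i\mapsto\Phi_T\big(\sigma v_i+(1-\sigma)v_{z(i,j)}\big), \tag{11}$$

where $0<\sigma<1$. Let $\Psi$ be the composition of the $N$ stages. We study it in the maximum norm near the pure stocks $v_i=e_i$, where $e_i$ is the $i$th unit vector.

**Contraction.** Suppose $z\ne i$, and follow the orbit starting at $\sigma e_i+(1-\sigma)e_z$. Along it,

$$\dot u_i=\gamma(1-\rho)u_i,\qquad\frac{d}{dt}\frac{u_z}{u_i}=-\delta u_z .$$

Since $u_i\ge\sigma$, the orbit converges exponentially to $e_i$. Integration gives

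$$\exp\int_0^\infty\gamma(1-\rho)\,dt=\frac1\sigma,\qquad\delta\int_0^\infty u_z\,dt=\frac1\sigma-1. \tag{12}$$

If $z=i$, the orbit stays at $e_i$.

The linearization at $e_i$ is

$$\dot w_l=-\delta A_{il}w_l\quad(l\ne i),\qquad\dot w_i=-\gamma w_i-\sum_{l\ne i}(\gamma+\delta A_{li})w_l. \tag{13}$$

Its propagator is bounded and converges. Along the orbits above, the Jacobian differs from (13) by an exponentially decaying term. Their propagators are therefore also uniformly bounded and convergent.

Call a perturbation of species $l$ in a stock $i\ne l$ an *impurity of type $l$*. In the limit $T\to\infty$, the linearized flow acts as follows.

- Impurities that are prey of $i$ disappear. These include type $z$ when $z\ne i$.
- Any other impurity is multiplied by $\exp\int_0^\infty f_l\,dt$. By (12), this is at most $1/\sigma$.
- If in addition $z\to l$, the factor is at most $\sigma^{-1}e^{1-1/\sigma}$.

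Thus every stage multiplies the largest impurity of type $l$ by at most $1/\sigma$, and stage $l$ multiplies it by at most $\sigma^{-1}e^{1-1/\sigma}$. By (13), the final perturbation of species $i$ in stock $i$ is a fixed linear combination of the final impurities. At the pure stocks, the product of the derivatives of the $N$ stages therefore has limiting norm at most

$$N(1+\delta/\gamma)\,\sigma^{-N}e^{1-1/\sigma}.$$

Fix $\sigma$ so small that this is below $1/4$.

Because $V$ is quadratic and the propagators are bounded, a deviation $d$ from one of these orbits satisfies

$$|d(t)|\le c_1|d(0)|+c_2\int_0^t|d|^2dt'.$$

A deviation of order $T^{-2}$ thus stays of that order up to time $T$, and changes the derivative of the flow by $O(1/T)$. Moreover, $\Psi$ displaces the pure stocks by an amount exponentially small in $T$. We can therefore fix $T$ so that $\Psi$ maps the closed ball of radius $T^{-2}$ around the pure stocks into its interior, with $\|D\Psi\|<1/2$.

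**Realization by a habitat.** Replace each flow in (11) by a directed chain of $M$ sites with transport rate $q=M/T$:

$$\dot u^{(m)}=q\,[u^{(m-1)}-u^{(m)}]+V(u^{(m)}),\qquad m=1,\dots,M.$$

The input $u^{(0)}$ is the mixture in (11). It is supplied by the last sites of the appropriate chains of the preceding stage, at rates $\sigma q$ and $(1-\sigma)q$. Stage $N$ feeds stage 1.

The stationary equations of a chain are the implicit Euler scheme for $V$. As $M\to\infty$, its input-output map converges to $\Phi_T$ together with its derivative. For large $M$ the discretized loop is therefore a contraction of the ball. Its fixed point gives a stationary state.

Each Euler step reads $u_l^{(m)}(1-f_l/q)=u_l^{(m-1)}$, so it preserves signs and zeros. It also preserves $\rho\le1$, since $\sum_lV_l<0$ when $\rho>1$. Iterating from the pure stocks shows that the stationary state lies in the invariant region and contains exactly the species of $S$.

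To prove stability, consider a perturbation proportional to $e^{st}$ with $\operatorname{Re}s\ge0$. Put $\omega=q/(q+s)$, so that

$$|\omega|^2+|1-\omega|^2\le1.$$

A step along a chain multiplies the perturbation by $\omega[1-\omega DV(u^{(m)})/q]^{-1}$. A full loop multiplies it by $\omega^{NM}\mathcal T(\omega)$, where $\mathcal T(1)$ is the derivative of the discretized loop. Thus $\|\mathcal T(1)\|<1/2$.

Each inverse factor is $1+O(1/M)$ and has $\omega$-derivative $O(1/M)$. Hence $\mathcal T$ is bounded and Lipschitz on $|\omega|\le1$, uniformly in $M$. There is consequently a $\kappa\in(0,1)$, independent of $M$, such that $\|\mathcal T(\omega)\|<1$ for $|1-\omega|\le\kappa$. For the remaining $\omega$,

$$|\omega|^{NM}\le(1-\kappa^2)^{NM/2}\to0 .$$

For large $M$ the loop gain is thus below 1 throughout $\operatorname{Re}s\ge0$, and no eigenvalue lies there.

Finally, add sufficiently weak links between all sites to make the network strongly connected. The stable state persists and attracts the unperturbed one. It therefore lies in the invariant region and contains no outsiders. Every member is present at some site, and hence at all sites. This proves Theorem 2. ∎

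## VI. Cyclic games and tournaments

### A. Cyclic games with arbitrary ranges

Let species $k$ prey on $k+1,\dots,k+r_k$ modulo $N$, with arbitrary $1\le r_k\le N-1$. The first species it spares is

$$F(k)=k+r_k+1 .$$

**The alliances of this web are exactly the nonempty unions of cycles of $F$.**

Indeed, $P_S(j)$ is obtained from $P_S(j-1)$ by adding $j-1$ if it is a member, and deleting the members $k$ with $F(k)=j$.

Suppose $F(S)=S$, and move around the circle from a member $i$ to the next member. One predator, namely $i$, is added at the first step. Exactly one is deleted, at the last step. So all members have equally many predators, and the outsiders in between have predator set $P_S(i)\cup\{i\}$. By Theorem 1, $S$ is an alliance.

If $F(S)\ne S$, some member $j$ is not in $F(S)$. Then $P_S(j-1)\subseteq P_S(j)$, with strict inclusion if $j-1$ is a member. By (4), no coexistence state of $S$ repels all outsiders. For these webs the criterion thus applies within each single habitat, including the uniform square lattice.

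For the $(N,r)$ game, the cycles are the $g=\mathrm{GCD}(N,r+1)$ residue classes modulo $g$, which are the teams of [5]. Each member preys on $(r+1)/g-1$ teammates. The teams are therefore neutral exactly when $r+1$ divides $N$. This corrects the statement in Section III C of [5] that they are neutral whenever $g>1$ and $r\le N-1-\lceil N/2\rceil$. For example, the two teams of the $(10,3)$ game each play the $(5,1)$ game.

### B. Tournaments

In a tournament, every pair of species is joined by exactly one predation link. One says that $k\ne j$ *covers* $j$ if $P(k)\subseteq P(j)$ [13]. This is equivalent to

$$(A+A^2)_{jk}=0 .$$

Remove covered species one at a time, recomputing the relation each time, until none is left. The remaining set $S_*$ is the iterated uncovered set.

**A species can survive in some habitat if and only if it belongs to $S_*$. All species of $S_*$ can coexist stably with uniform rates.**

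By (6) and induction, no removed species survives. Conversely, the members of $S_*$ have pairwise incomparable predator sets. Starting from a removed species $j$, follow the covering relations used in the removals until they reach some $k\in S_*$. This gives $P_{S_*}(k)\subsetneq P_{S_*}(j)$, where the inclusion is strict because $k$ preys on the species it covers. Hence $S_*$ is an alliance and satisfies condition (b) of Theorem 2.

The square of the adjacency matrix thus has an exact role for tournaments, but it enters through its zeros rather than its maxima.

## VII. Discussion and conclusion

The matrix method of [5,6] asks which species attacks the largest number of one's predators. In the spatial rate equations, the deciding question is whether the predators of one species include all those of another. Such inclusions constrain every coexistence state, however complicated. The constructions of Section V show that they are the only habitat-independent constraints on whether a group can coexist and whether a given outsider can invade it.

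The theorems have a definite scope. They concern deterministic densities, with transport and birth rates shared by all species and predation rates independent of the prey. The existence proofs use designed habitats, so they do not decide the fate of an undecided outsider on a given uniform lattice. We have not proved the formation of spirals or a coarsening law.

The five-species web in Eq. (16) of [6] offers a test beyond this scope. The three predicted domain types $\{1\}$, $\{3,5\}$, and $\{2,4,5\}$ were all seen there in finite-time stochastic simulations with species-dependent swapping rates. Only the first two are alliances. Since $3\to4$ and $P(3)\subseteq P(4)$, Eq. (5) shows that species 4 dies out in every positive solution of Eq. (1). It remains open whether the third domain type is a long transient, or is sustained by discreteness or unequal mobility.
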